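\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ch}{\widehat{\mathcal C}}
\newcommand{\Psih}{\widehat{\Psi}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Symplectic Potential of Extended Spaces of Rational Matrices\\ via Riemann Bilinear Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
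Bertola, Korotkin and Sasani expressed the symplectic potential of the extended space of rational matrices with simple poles in action-angle variables. Their proof relies on variational formulas for the Szeg\H{o} kernel. We give a short proof which needs no such formulas: the potential is the sum of residues of a single differential on the dissected spectral curve, and the boundary integral of this differential is the required expression. The argument treats all variables at once and allows arbitrary ramification. A similar residue computation gives a closed formula, in any matrix dimension, for the function whose gradient is the vector of Riemann constants.

\medskip
\noindent\emph{Key words:} spectral transform; Szeg\H{o} kernel; action-angle variables

\noindent\emph{2020 Mathematics Subject Classification:} 53D30; 14H70
\end{abstract}

\section{Introduction}

Many finite-dimensional integrable systems are solved by passing from a rational Lax matrix to its spectral curve and a point of the Jacobian of this curve (see the textbook \cite{BBT}). To obtain action-angle variables one has to carry the symplectic structure through this spectral transform. Bertola, Korotkin and Sasani \cite{BKS} did so at the level of the symplectic potential, on a phase space where the eigenvalues of the residues and the normalization of their eigenvectors are also allowed to vary. The purpose of this paper is to give a simpler proof of their theorem.

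The phase space in question, introduced in \cite{CMP}, is
\begin{equation*}
\Acal=\Biggl\{\{G_j,L_j\}_{j=1}^m,\ \sum_{j=1}^m G_jL_jG_j^{-1}=0\Biggr\}\Big/{\rm SL}(n).
\end{equation*}
Here $G_j\in{\rm SL}(n)$, each $L_j$ is a traceless diagonal matrix with distinct entries, and the group acts on all $G_j$ from the left. The symplectic form is $\omega_\Acal=\delta\theta_\Acal$, where
\begin{equation}\label{thA}
\theta_\Acal=\sum_{j=1}^m\tr\bigl(L_jG_j^{-1}\delta G_j\bigr).
\end{equation}
For fixed distinct $t_1,\dots,t_m\in\mathbb C$, a point of $\Acal$ determines, up to conjugation, the rational matrix $A(z)=\sum_j G_jL_jG_j^{-1}/(z-t_j)$.

A point of the space $\Scal$ of spectral data consists of a smooth Torelli marked spectral curve $\CC$ of genus $g$, a vector $q\in\mathbb C^g$, and diagonal matrices $R_1,\dots,R_m\in{\rm SL}(n)$. The inverse spectral transform recovers $L_j$ from the residues of the differential $v=y\,\dd z$, where $y$ is the eigenvalue of $A(z)$, and it recovers $G_j$ from $R_j$ and the Szeg\H{o} kernel $S_q$. The formulas are recalled in Section~\ref{secdata}. The main theorem of \cite{BKS} (Theorem~5.1 there) is the identity
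\begin{equation}\label{mainint}
\theta_\Acal=\sum_{\alpha=1}^g I_\alpha\,\delta q_\alpha+\sum_{j=1}^m\sum_{k=1}^{n-1}\mu_j^{(k)}\delta\rho_j^{(k)},
\qquad I_\alpha=\oint_{a_\alpha}v,
\end{equation}
in which $\mu_j^{(k)}$ and $\rho_j^{(k)}$ are dual linear coordinates of $L_j$ and $\log R_j$. (Their normalization in \cite{BKS} needs a small correction, see Remark~\ref{remnorm}.)

The proof in \cite{BKS}, which is the only earlier one known to us, finds the coefficients of $\delta q_\alpha$, $\delta I_\alpha$ and $\delta\mu_j^{(k)}$ separately. In each case it substitutes a formula for the corresponding derivative of $S_q$ and evaluates a double contour integral. The derivatives in $I_\alpha$ and $\mu_j^{(k)}$ are the deep part. They come from variational formulas on moduli spaces of abelian differentials \cite{KalKor,JDG}, restricted to spectral curves by the method of \cite{IMRN}.

We do not compute any derivative of $S_q$ with respect to the spectral data. Let $\Psi$ and $\Psi^*$ be the right and left eigenvectors of $A$ given by the Szeg\H{o} kernel, and let $\varphi=\Psi^*\delta\Psi$. The chain rule shows that $\varphi v$ is regular at the ramification points. Its only poles lie over the points $t_j$, and their residues add up to $\theta_\Acal$ minus the last sum in \eqref{mainint}. The function $\varphi$ is periodic along $a_\alpha$ and changes by $-2\pi\ii\,\delta q_\alpha$ along $b_\alpha$. Integrating $\varphi v$ around the fundamental polygon, as in the Riemann bilinear relation, gives \eqref{mainint}. The whole proof consists of Lemmas~\ref{lemsheets} and~\ref{lemreg} and this one integration.

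Summing residues of expressions in $\Psi^*$ and $\delta\Psi$ over the spectral curve is the method of Krichever and Phong \cite{KP}, which Babelon and Talon \cite{BT} applied to rational matrices; Remark~\ref{remcomp} compares it with the present argument. The construction of $\Psi$ from the Szeg\H{o} kernel is due to Korotkin \cite{Kor} and to Borot and Eynard \cite{BE} (see also \cite[Appendix~A.2]{BDK} for $n=2$).

Section~\ref{secleaves}, which is not needed for \eqref{mainint}, treats the two further results of \cite{BKS}. The first is the form of $\omega_\Acal$ on symplectic leaves. The second says that the vector of Riemann constants is a gradient in the variables $I_\alpha$. We prove it by writing down the potential, whose computation for $n>2$ was left open in \cite{BKS}.

\section{Spectral data and inverse spectral transform}\label{secdata}

\subsection{Coordinates on the space $\Scal$}

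For $k=2,\dots,n$ let $Q_k(z)$ be a rational function which has poles only at $t_1,\dots,t_m$, of order at most $k$, and is $O(z^{-2k})$ at infinity. The curve $\CC$ is given by
\begin{equation}\label{curve}
f(y,z):=y^n+Q_2(z)y^{n-2}+\dots+Q_n(z)=0.
\end{equation}
It is compactified using the fibre coordinates $(z-t_j)y$ over $t_j$ and $z^2y$ over $\infty$. As in \cite{BKS}, the curve is smooth and irreducible, and over each $t_j$ it has $n$ points $t_j^{(k)}$ at which $v=y\,\dd z$ has distinct residues $\lambda_j^{(k)}$. Thus $y$ has at most simple poles at these points and no other poles, and $z^2y$ is holomorphic over $\infty$. The ramification points of $z\colon\CC\to\mathbb P^1$ may have any order.

Fix $z_0\in\mathbb C\setminus\{t_j\}$ which is not a branch point, and write $z^{(1)},\dots,z^{(n)}$ for the points over~$z$. Cut $\CC$ along a canonical system of loops $a_\alpha$, $b_\alpha$ representing the Torelli marking and avoiding the ramification points and the fibres over $z_0$, $\infty$ and all $t_j$. This gives a fundamental polygon $\Ch$ with boundary $\prod_\alpha a_\alpha b_\alpha a_\alpha^{-1}b_\alpha^{-1}$. All statements below are local on $\Scal$, and the $z$-projections of the cuts stay fixed when the curve varies. The periods $I_\alpha=\oint_{a_\alpha}v$ are taken along these cuts.

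Put $L_j=\diag\bigl(\lambda_j^{(1)},\dots,\lambda_j^{(n)}\bigr)$, which is traceless by \eqref{curve}, and write $R_j=\diag\bigl(r_j^{(1)},\dots,r_j^{(n)}\bigr)$. Define
\begin{equation}\label{murho}
\mu_j^{(k)}=\lambda_j^{(1)}+\dots+\lambda_j^{(k)},\qquad
\rho_j^{(k)}=\log\frac{r_j^{(k)}}{r_j^{(k+1)}},\qquad k=1,\dots,n-1.
\end{equation}
Summation by parts gives
\begin{equation}\label{toric}
\tr\bigl(L_jR_j^{-1}\delta R_j\bigr)=\sum_{k=1}^{n-1}\mu_j^{(k)}\delta\rho_j^{(k)}.
\end{equation}

\begin{Remark}\label{remnorm}
The variables $\mu_j^{(k)}$ are those of \cite{BKS}, but the toric variables are defined there by $\log r_j^{(k)}=\rho_j^{(k)}-\rho_j^{(k-1)}$. With that definition the Cartan matrix of $\mathfrak{sl}(n)$ appears in \eqref{toric}, and hence in \eqref{mainint}. For $n=2$, for instance, varying $R_j$ alone gives $\theta_\Acal=2\mu_j^{(1)}\delta\rho_j^{(1)}$. One should either use \eqref{murho}, or keep the toric variables of \cite{BKS} and replace $\mu_j^{(k)}$ by $\lambda_j^{(k)}-\lambda_j^{(k+1)}$. The first equality of Theorem~\ref{main} is independent of this choice.
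\end{Remark}

\subsection{Szeg\H{o} kernel and matrices $G_j$}

Let $v_\alpha$ be the holomorphic differentials with $\oint_{a_\beta}v_\alpha=\delta_{\alpha\beta}$. Denote by $\Ucal$, $\Theta$ and $E$ the Abel map, the theta-function and the prime form. For $\Theta(q)\neq0$, which we always assume, the Szeg\H{o} kernel is
\begin{equation}\label{szego}
S_q(x,\tilde x)=\frac{\Theta(\Ucal(x)-\Ucal(\tilde x)+q)}{\Theta(q)\,E(x,\tilde x)}.
\end{equation}
We use only the following consequences of the definitions of $\Theta$ and $E$ (see \cite[Chapter~II]{Fay73}).
\begin{enumerate}
\item[(S1)] The prime form is antisymmetric. The kernel $S_q$ is a half-differential in each argument. It is holomorphic off the diagonal, and in a local coordinate $\zeta$
\[
S_q(x,\tilde x)=\Bigl(\frac{1}{\zeta(x)-\zeta(\tilde x)}+O(1)\Bigr)\sqrt{\dd\zeta(x)}\sqrt{\dd\zeta(\tilde x)}.
\]
\item[(S2)] Up to constant signs, which depend on the convention for half-differentials, the multipliers of $S_q$ in $x$ along $a_\alpha$ and $b_\alpha$ are $1$ and ${\rm e}^{-2\pi\ii q_\alpha}$. The multipliers in $\tilde x$ are their inverses, so $S_q(x,u)S_q(u,\tilde x)$ is a single-valued differential in $u\in\CC$.
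\item[(S3)] In a holomorphic family of marked smooth curves and vectors $q$, the kernel is jointly holomorphic, off the diagonal, in its arguments and the parameters.
\end{enumerate}

For $x,\tilde x\in\Ch$ put
\begin{equation}\label{psi}
\psi(x,\tilde x)=S_q(x,\tilde x)\,\frac{z(x)-z(\tilde x)}{\sqrt{\dd z(x)}\sqrt{\dd z(\tilde x)}},
\end{equation}
and define a column vector $\Psi$ and a row vector $\Psi^*$ by
\[
\Psi_\ell(x)=\psi\bigl(x,z_0^{(\ell)}\bigr),\qquad \Psi^*_\ell(x)=\psi\bigl(z_0^{(\ell)},x\bigr),\qquad \ell=1,\dots,n.
\]
The same local branches of $\sqrt{\dd z}$ are used in both vectors, so a change of the branch at $x$ reverses the signs of $\Psi(x)$ and $\Psi^*(x)$ together. The inverse spectral transform \cite[formula~(1.7)]{BKS} is given by the matrices $L_j$ and
\begin{equation}\label{Gj}
G_j=\Psih(t_j)R_j,\qquad \Psih(z)=\bigl(\Psi(z^{(1)}),\dots,\Psi(z^{(n)})\bigr).
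\end{equation}
If necessary, $G_j$ is multiplied by a scalar to make its determinant equal to $1$. Since $\tr L_j=0$, such a factor does not affect \eqref{thA}, and we omit it.

\section{Eigenvectors and their variation}

The first lemma is known. For the summation over sheets see \cite{Kor,BE,BKS}; the differential $\eta$ is the constant term in the expansion of $S_q$ near the diagonal \cite[p.~29]{Fay92}. We include the proof.

\begin{Lemma}\label{lemsheets}
We have $\Psi^*(\tilde x)\Psi(x)=\psi(x,\tilde x)$. Consequently $\Psi^*(z^{(k)})$ is the $k$th row of $\Psih(z)^{-1}$, and
\begin{equation}\label{eta}
\Psi^*\Psi=1,\qquad \Psi^*\dd\Psi=\eta,
\end{equation}
where $\eta=\sum_\alpha\partial_\alpha\log\Theta(q)\,v_\alpha$ is a holomorphic differential on $\CC$.
\end{Lemma}

\begin{proof}
For generic $x$ and $\tilde x$, the differential $S_q(x,u)S_q(u,\tilde x)/(z(u)-z_0)$ in the variable $u$ has simple poles at $x$, $\tilde x$ and the points $z_0^{(\ell)}$, and no others. Its residues sum to zero, so
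\[
\sum_{\ell=1}^n\frac{S_q\bigl(x,z_0^{(\ell)}\bigr)S_q\bigl(z_0^{(\ell)},\tilde x\bigr)}{\dd z\bigl(z_0^{(\ell)}\bigr)}
=S_q(x,\tilde x)\Bigl(\frac1{z(x)-z_0}-\frac1{z(\tilde x)-z_0}\Bigr).
\]
Multiplication by $(z(x)-z_0)(z_0-z(\tilde x))/\bigl(\sqrt{\dd z(x)}\sqrt{\dd z(\tilde x)}\bigr)$ gives the first claim. By (S1) and \eqref{psi} we have $\psi(z^{(k)},z^{(l)})=\delta_{kl}$, which gives the rows of $\Psih^{-1}$ and $\Psi^*\Psi=1$.

Finally, $\Psi^*\dd\Psi=\dd_x\psi(x,\tilde x)|_{\tilde x=x}$. By \eqref{szego}, $\psi$ is the product of $\Theta(\Ucal(x)-\Ucal(\tilde x)+q)/\Theta(q)$ and a factor which is symmetric in $x$, $\tilde x$ and equals $1$ on the diagonal. The first derivatives of such a factor vanish on the diagonal, and the derivative of the theta quotient there is $\eta$.
\end{proof}

It is enough to check \eqref{mainint} along an arbitrary holomorphic one-parameter family of spectral data. Let $\eps$ be the parameter. From now on $\delta$ denotes the derivative in $\eps$, taken at fixed $z(x)$ for objects which depend on $x\in\CC$. Define
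\[
\varphi(x)=\Psi^*(x)\,\delta\Psi(x).
\]
This function does not depend on the branch of $\sqrt{\dd z}$, so it is single-valued in $\Ch$.

\begin{Lemma}\label{lemreg}
The differential $\varphi v$ is holomorphic in $\Ch$ except at the points $t_j^{(k)}$, where it has at most simple poles with residues $\lambda_j^{(k)}\varphi\bigl(t_j^{(k)}\bigr)$.
\end{Lemma}

\begin{proof}
The vectors $\Psi$ and $\Psi^*$, and hence $\varphi$, are holomorphic wherever $z$ is a local coordinate. This includes the points $t_j^{(k)}$, and also the points $z_0^{(\ell)}$, where the factor $z-z_0$ cancels the pole of~$S_q$. It remains to consider a ramification point or a point over $\infty$.

Near such a point choose a local coordinate $\zeta$ which depends holomorphically on $\eps$; this is possible because the curves are smooth. Denote $\partial/\partial\zeta$ by a prime, and $\partial/\partial\eps$ at fixed $\zeta$ by a dot. The function $w=1/(z_0-z)$ is holomorphic in $(\zeta,\eps)$, and $\dd w=\dd z/(z-z_0)^2$. Therefore \eqref{psi} takes the form
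\begin{equation}\label{local}
\Psi=\frac{s}{\sqrt{w'}},\qquad \Psi^*=\frac{s^*}{\sqrt{w'}},
\end{equation}
where the components of $s$ and $s^*$ are the local coefficients of $S_q\bigl(x,z_0^{(\ell)}\bigr)$ and $-S_q\bigl(z_0^{(\ell)},x\bigr)$. They are holomorphic in $(\zeta,\eps)$ by (S3), and $s^*s=w'$ by \eqref{eta}.

Keeping $z$ fixed is the same as keeping $w$ fixed, so the chain rule gives $\delta\Psi=\dot\Psi-(\dot w/w')\Psi'$. By \eqref{local} and \eqref{eta},
\begin{equation}\label{key}
\varphi\,\dd w=w'\,\Psi^*\dot\Psi\,\dd\zeta-\dot w\,\Psi^*\dd\Psi
=\Bigl(s^*\dot s-\frac12\,\dot w'\Bigr)\dd\zeta-\dot w\,\eta .
\end{equation}
The right-hand side is holomorphic. So is the function $v/\dd w=(z-z_0)^2y$, and hence so is $\varphi v$.
\end{proof}

\begin{Remark}
Formula \eqref{local} also shows that \eqref{Gj} defines a point of $\Acal$. The matrix differential $\Psi\Psi^*v$ is single-valued by (S2), and near the points just considered it equals $(z-z_0)^2y\,ss^*\dd\zeta$. Its only poles are therefore the points $t_j^{(k)}$, and the residue theorem gives $\sum_jG_jL_jG_j^{-1}=0$.
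\end{Remark}

\section{Symplectic potential in spectral coordinates}

\begin{Theorem}[{\cite[Theorem~5.1]{BKS}}]\label{main}
Under the inverse spectral transform \eqref{Gj}, on the whole domain $\Theta(q)\neq0$ of $\Scal$,
\begin{equation*}
\theta_\Acal=\sum_{\alpha=1}^gI_\alpha\,\delta q_\alpha+\sum_{j=1}^m\tr\bigl(L_jR_j^{-1}\delta R_j\bigr)
=\sum_{\alpha=1}^gI_\alpha\,\delta q_\alpha+\sum_{j=1}^m\sum_{k=1}^{n-1}\mu_j^{(k)}\delta\rho_j^{(k)}.
\end{equation*}
\end{Theorem}

\begin{proof}
The matrices $L_j$ and $R_j$ commute, and by Lemma~\ref{lemsheets} the $k$th diagonal entry of $\Psih(t_j)^{-1}\delta\Psih(t_j)$ is $\varphi\bigl(t_j^{(k)}\bigr)$. Substituting \eqref{Gj} in \eqref{thA} and applying Lemma~\ref{lemreg}, we get
\[
\theta_\Acal-\sum_{j=1}^m\tr\bigl(L_jR_j^{-1}\delta R_j\bigr)
=\sum_{j=1}^m\sum_{k=1}^n\lambda_j^{(k)}\varphi\bigl(t_j^{(k)}\bigr)
=\frac1{2\pi\ii}\oint_{\partial\Ch}\varphi v .
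\]
If $\Psi$ is multiplied by $c$ and $\Psi^*$ by $c^{-1}$, then $\varphi$ increases by $\delta\log c$, because $\Psi^*\Psi=1$. Hence (S2) gives
\[
\varphi(x+a_\alpha)=\varphi(x),\qquad \varphi(x+b_\alpha)=\varphi(x)-2\pi\ii\,\delta q_\alpha .
\]
The sides $b_\alpha$ and $b_\alpha^{-1}$ of the polygon differ by a shift along $a_\alpha$, so their contributions cancel. The sides $a_\alpha$ and $a_\alpha^{-1}$ together contribute
\[
\frac1{2\pi\ii}\int_{a_\alpha}\bigl(\varphi(x)-\varphi(x+b_\alpha)\bigr)v(x)=I_\alpha\,\delta q_\alpha .
\]
This proves the first equality. The second one is \eqref{toric}.
\end{proof}

Taking the exterior derivative, we obtain the Darboux coordinates of \cite[Corollary~5.2]{BKS}.

\begin{Corollary}\label{cor}
The symplectic form of $\Acal$ is
\[
\omega_\Acal=\sum_{\alpha=1}^g\delta I_\alpha\wedge\delta q_\alpha+\sum_{j=1}^m\sum_{k=1}^{n-1}\delta\mu_j^{(k)}\wedge\delta\rho_j^{(k)} .
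\]
\end{Corollary}

\section{Symplectic leaves and vector of Riemann constants}\label{secleaves}

In this section all $L_j$ are constant. By Corollary~\ref{cor}, the Kirillov--Kostant form on the corresponding symplectic leaf is $\sum_\alpha\delta I_\alpha\wedge\delta q_\alpha$, which is \cite[Proposition~7.1]{BKS}. The traditional angle variables \cite{BBT} differ from $q$ by the vector of Riemann constants $K^x$, where $z(x)$ is independent of the moduli. They are Darboux as well because $\sum_\alpha K^x_\alpha\,\delta I_\alpha$ is closed \cite[Corollary~6.2]{BKS}. We now find a primitive of this form.

Let $x$ be neither a ramification point nor one of the points $t_j^{(k)}$. After a M\"obius transformation of $z$, which changes neither $v$ nor $K^x$, we may assume that $\infty$ is not a branch point. Then
\[
(\dd z)=\sum_i(e_i-1)\,x_i-2\sum_{k=1}^n\infty^{(k)},
\]
where $x_i$ are the ramification points and $e_i$ their indices. We use the classical fact that the Abel map of a canonical divisor, with basepoint $x$, equals $-2K^x$ modulo periods \cite[Chapter~VI]{FK}. (The opposite sign convention for $K^x$ reverses the sign of the potential.) Hence there is an integer $1$-chain $\Gamma$, avoiding the points $t_j^{(k)}$, such that
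\begin{equation}\label{Gamma}
\partial\Gamma=(2g-2)\,x-(\dd z),\qquad K^x_\alpha=\frac12\int_\Gamma v_\alpha .
\end{equation}
We let $\Gamma$ vary continuously with the curve. The second relation persists because the period lattice is discrete.

\begin{Proposition}
For constant $L_j$, the function $F^x=\frac12\int_\Gamma v$ satisfies
\[
\delta F^x=\sum_{\alpha=1}^gK^x_\alpha\,\delta I_\alpha .
\]
In particular, $\partial K^x_\alpha/\partial I_\beta=\partial K^x_\beta/\partial I_\alpha$.
\end{Proposition}

\begin{proof}
Since $\CC$ is smooth, $\dd z/f_y$ is holomorphic and non-zero over $\mathbb C\setminus\{t_j\}$. So $\delta v=-(\delta f)\,\dd z/f_y$ is holomorphic there, where $\delta f=\sum_k\delta Q_k\,y^{n-k}$. It is also holomorphic over $\infty$ and, the residues of $v$ being constant, over the points $t_j$. Comparing $a$-periods, we get $\delta v=\sum_\alpha v_\alpha\,\delta I_\alpha$.

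The function $F^x$ is continuous, and it is holomorphic off the proper analytic subset where ramification points collide. It is therefore holomorphic, and we may assume that the indices $e_i$ are locally constant. Put $z_i=z(x_i)$. Near $x_i$ we have $\delta=\partial_\eps-\delta z_i\,\dd/\dd z$, where $\partial_\eps$ is taken at a fixed value of the local coordinate $(z-z_i)^{1/e_i}$. Applying this to a primitive of $v$ and using \eqref{Gamma}, we obtain
\[
\delta F^x=\sum_{\alpha=1}^gK^x_\alpha\,\delta I_\alpha-\frac12\sum_i(e_i-1)\,y(x_i)\,\delta z_i .
\]

To see that the last sum vanishes, consider the meromorphic differential $v\,\delta\log f_y$. Near $x_i$ it equals $-y\,\delta z_i\,\dd\log f_y$ plus a holomorphic differential, so its residue there is $-(e_i-1)y(x_i)\delta z_i$. It has no other poles. Indeed, on the $k$th sheet $f_y=\prod_{l\neq k}\bigl(y^{(k)}-y^{(l)}\bigr)$. Hence $z^{2n-2}f_y$ is holomorphic and non-zero over $\infty$. At $t_j^{(k)}$ the function $(z-t_j)^{n-1}f_y$ takes the constant non-zero value $\prod_{l\ne k}\bigl(\lambda_j^{(k)}-\lambda_j^{(l)}\bigr)$, so $\delta\log f_y$ vanishes there and cancels the pole of $v$. The residue theorem completes the proof.
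\end{proof}

\begin{Remark}\label{remcomp}
We finish by comparing the proof of Theorem~\ref{main} with the residue computations of \cite{KP,BT,Kri}. Those computations concern the $2$-form on symplectic leaves, and they use meromorphic eigenvectors with moving poles. The residues at these poles give the form in separated variables, and a further step passes to the Jacobian. The individual terms also have non-zero residues at the ramification points. In \cite{BT} these are cancelled by two added terms, one of which contains the function $\delta\log f_y$ that we used in the last proof.

The eigenvectors given by the Szeg\H{o} kernel have multipliers in place of moving poles, and for them $\Psi^*\dd\Psi$ is holomorphic. By \eqref{key}, this removes the contributions of the ramification points altogether. For this reason one can integrate the $1$-form itself, with variable $L_j$, and obtain the angles directly from the multipliers.

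Differentiating a local coordinate, as in Lemma~\ref{lemreg}, is also the usual first step in the derivation of Rauch-type formulas, for example in \cite{Kor}. There one goes on to reconstruct $\delta S_q$ from its singular parts. Here the regularity of the scalar differential $\varphi v$ is all that is needed.
\end{Remark}

\end{document}
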